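# A short proof of Malliavin nondegeneracy for Hermite processes and their Wiener integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moldavskaya proved that the Malliavin gradient of a weighted Hermite integral has negative moments of all orders, uniformly over compact families of nonzero weights. We give a direct, elementary proof. Abel's identity provides explicit directions along which all mixed derivatives vanish, and the theorem then follows from an inequality for polynomials in one Gaussian variable. The same directions give the vector theorem and its Schwartz bounds. They also give the optimal compactness hypothesis for bounded families, estimates that are uniform in the time grid, and analyticity of the densities of Hermite processes.

## 1. Results

Let $W$ be an isonormal Gaussian process over $L^2(\mathbb R)$, with multiple integrals $I_k$ and Malliavin derivative $D$. Fix $T>0$, an integer $r\ge1$, and
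$$0<\alpha<1/r,\qquad \beta=(1+\alpha)/2\in(1/2,1).$$
All weights are real, and $u_+^c$ means $0$ when $u\le0$. For $w\in L^2(0,T)$ and $1\le k\le r$, put
$$K_k[w](x_1,\dots,x_k)=\int_0^Tw(s)\prod_{j=1}^k(s-x_j)_+^{-\beta}\,ds,\qquad G_k(w)=I_k(K_k[w]).$$
Also put $G_0(w)=K_0[w]=\int_0^Tw$.

These kernels are well defined. Indeed, $\int(s-x)_+^{-\beta}(t-x)_+^{-\beta}dx=b_\alpha|s-t|^{-\alpha}$ with $b_\alpha=B(1-\beta,\alpha)$. Tonelli's theorem for $|w|$, the bound $2|w(s)w(t)|\le w(s)^2+w(t)^2$, and then Fubini's theorem give
$$\|K_k[w]\|_2^2=b_\alpha^k\int_0^T\!\!\int_0^T w(s)w(t)|s-t|^{-k\alpha}\,ds\,dt\le C\|w\|_2^2. \tag{1}$$

**Theorem 1.** *Let $\mathcal K\subset L^2(0,T)$ be weakly compact, with $0\notin\mathcal K$. For every $p>0$,*
$$\sup_{w\in\mathcal K}\mathbb E\,\|DG_r(w)\|_{L^2(0,T)}^{-p}<\infty .$$
*Hence, by Markov's inequality, $\sup_{w\in\mathcal K}\mathbb P\{\|DG_r(w)\|_{L^2(0,T)}\le\varepsilon\}\le C_p\varepsilon^p$ for all $\varepsilon>0$.*

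For a tuple $w=(w_1,\dots,w_n)$, let $X=(G_r(w_1),\dots,G_r(w_n))$. Let $\Gamma_X$ and $\Gamma_X^T$ be the Gram matrices of $DX_1,\dots,DX_n$ in $L^2(\mathbb R)$ and $L^2(0,T)$ respectively.

**Theorem 2.** *Let $\mathcal V\subset L^2(0,T)^n$ be a weakly compact set of linearly independent tuples. For every $p>0$,*
$$\sup_{w\in\mathcal V}\mathbb E\big[(\det\Gamma_X^T)^{-p}+\lambda_{\min}(\Gamma_X^T)^{-p}\big]<\infty,$$
*and the same holds for $\Gamma_X$. The vectors $X$ have densities, which form a bounded subset of the Schwartz space $\mathcal S(\mathbb R^n)$.*

Linear independence is necessary. If $u\cdot w=0$ with $u\ne0$, then $u\cdot X=0$ almost surely, so $X$ has no density.

The Hermite process of order $q$ and index $H\in(1/2,1)$ is $Z_t=c_{H,q}G_q(\mathbf 1_{(0,t]})$, where $\alpha=2(1-H)/q$, $T\ge t$, and $c_{H,q}>0$ makes $\mathbb EZ_1^2=1$. So Theorem 2 covers its values at distinct positive times, its non-overlapping increments, and its Wiener integrals $\int w\,dZ=c_{H,q}G_q(w)$.

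### Previous work

Loosveldt, Nachit, Nourdin and Tudor proved absolute continuity of the finite-dimensional laws of $Z$ for every $q$ [4]. They obtained negative moments and Schwartz densities for $q=2$ [5]. Moldavskaya treated $q=3$ [7]. The last two papers include bounds that are uniform in the time grid.

Moldavskaya then proved Theorems 1 and 2 for families that are norm-compact in $L^\infty$ [8, Theorems 2.1 and 2.2, Proposition 6.1]. Such families are weakly compact in $L^2$, so the statements above contain hers.

The proof in [8] is the only one I know that covers all orders. It is an induction on the chaos order over a class of weight families, which an analytic continuation argument shows to be stable under differentiation. Each step uses a net on a sphere, Sobolev bounds for inverse Malliavin matrices, Meyer's inequalities and Fourier inversion.

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It uses none of the tools just listed. It consists of two short lemmas and yields the explicit inequality (5). Section 4 proves Theorem 2, again without nets or Meyer's inequalities. No result of [4, 5, 7, 8] is used.

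Section 5 is not needed for Theorems 1 and 2. It shows that the weak topology gives the exact condition for uniformity over bounded families. It also proves the following by-product.

**Theorem 3.** *Fix $q$, $H$ and $n$. For $0\le a_1<b_1\le a_2<\dots\le a_n<b_n$, let $Y_i=(Z_{b_i}-Z_{a_i})/(b_i-a_i)^H$. Uniformly over all such grids, $\mathbb E(\det\Gamma_Y)^{-p}$ is bounded for each $p>0$, the density of $Y$ is bounded in $\mathcal S(\mathbb R^n)$, and*
$$|\mathbb E e^{\mathrm it\cdot Y}|\le C\exp(-c|t|^{1/H}),\qquad t\in\mathbb R^n,$$
*with $c>0$. In particular, the density extends to an entire function on $\mathbb C^n$.*

The paper [8] explicitly does not obtain uniformity in the grid. To my knowledge, this uniformity is new for $q\ge4$, and analyticity is new for $q\ge3$.

### Credit for the ingredients

That a directional derivative multiplies the weight by a fractional integral of the direction is observed in [7, 8]. Our departure is to *prescribe* this fractional integral to be an indicator, by solving Abel's equation. The solution is a time-reversed Mandelbrot–Van Ness kernel [6]. Conditioning along well-chosen directions, and lowering the degree by differentiation, are classical methods; see [1, 2].

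## 2. Standard facts

Let $\mathcal P_d$ be the sum of the Wiener chaoses of order at most $d$. Then $\mathcal P=\bigcup_d\mathcal P_d$ is an algebra, and $D_h\Phi=\langle D\Phi,h\rangle$ maps $\mathcal P$ to itself and obeys the product rule. Theorem 1 needs only two further facts; see [9, Sections 1.1–1.2].

**(F1)** For symmetric $f$, we have $(DI_k(f))(y)=kI_{k-1}(f(\cdot,y))$ and
$$D_hI_k(f)=kI_{k-1}\Big(\int f(\cdot,y)h(y)\,dy\Big).$$

**(F2)** Let $e_1,\dots,e_N$ be orthonormal and $\xi=(W(e_1),\dots,W(e_N))$. Every $\Phi\in\mathcal P_d$ can be written uniquely as $Q(\xi)$, where $Q$ is a polynomial of degree at most $d$ whose random coefficients depend only on the restriction of $W$ to $\{e_1,\dots,e_N\}^\perp$. In particular, $Q$ is independent of $\xi$. If $h=\sum u_je_j$, then $D_h\Phi=(\partial_uQ)(\xi)$.

Fact (F2) is the Hermite expansion of $\Phi$ in an orthonormal basis that begins with $e_1,\dots,e_N$.

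From Section 4 on, we also use the following.

**(F3)** On $\mathcal P_d$, all $L^p(\Omega)$ norms with $1\le p<\infty$ are equivalent [3, Chapter 5].

**(F4)** (Van der Corput [10, Chapter VIII, §1.2].) If $P$ is a real polynomial of degree $r\ge1$ with leading coefficient $m$, then $|\int_0^xe^{\mathrm iP(u)}du|\le C_r|m|^{-1/r}$ for all $x\in\mathbb R$.

## 3. Proof of Theorem 1

An *interval* will mean a nonempty set $J=(a,b]\subset(0,T]$. Put $\theta=1/(2r)$, with the convention $0^{-\theta}=\infty$.

**Lemma 1.** *For each interval $J$ there is a unit vector $h_J\in L^2(\mathbb R)$ such that, for all $w\in L^2(0,T)$ and $1\le k\le r$,*
$$D_{h_J}G_k(w)=\langle DG_k(w),h_J\rangle_{L^2(0,T)}=k\rho_J\,G_{k-1}(w\mathbf 1_J). \tag{2}$$
*Here $\rho_J=\kappa|J|^{-\alpha/2}$, and $\kappa>0$ depends only on $\alpha$.*

*Proof.* Let
$$g_J(y)=(y-a)_+^{\beta-1}-(y-b)_+^{\beta-1}.$$
This function is square integrable, because $2\beta-2>-1$ and $g_J(y)=O(y^{\beta-2})$ at infinity. By scaling, $\|g_J\|_2=c_\alpha|J|^{\alpha/2}$. Put $h_J=g_J/\|g_J\|_2$. Abel's identity is the beta integral
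$$\int_{\mathbb R}(y-a)_+^{\beta-1}(s-y)_+^{-\beta}\,dy=B(\beta,1-\beta)\,\mathbf 1_{\{s>a\}}.$$
With $\kappa=B(\beta,1-\beta)/c_\alpha$, it gives
$$\int h_J(y)(s-y)_+^{-\beta}dy=\rho_J\mathbf 1_J(s),\qquad \int|h_J(y)|(s-y)_+^{-\beta}dy\le2\rho_J. \tag{3}$$
Since $K_{k-1}[|w|]$ is finite almost everywhere, Fubini's theorem gives
$$\int K_k[w](\cdot,y)h_J(y)\,dy=\rho_JK_{k-1}[w\mathbf 1_J].$$
Now apply (F1). The inner product can be restricted to $(0,T)$ because $h_J(y)=0$ for $y\le0$ and $K_k[w](\cdot,y)=0$ for $y\ge T$. ∎

Set $m_J(w)=\rho_J^r\int_Jw$. Given disjoint intervals $J_1,J_2,\dots$, write $h_j=h_{J_j}$, $D_j=D_{h_j}$ and $m_j=m_{J_j}(w)$. Iterating (2), we find that $F=G_r(w)$ satisfies
$$D_lD_jF=0\quad(l\ne j),\qquad D_j^{\,r}F=r!\,m_j. \tag{4}$$
The numbers $m_j$ are deterministic.

**Lemma 2.** *Let $h$ be a unit vector, and let $\Phi,\Psi\in\mathcal P$ satisfy $D_h^{r-1}\Phi=r!\,\Psi$ and $D_h\Psi=0$. Then*
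$$\mathbb E|\Phi|^{-\theta}\le3\,\mathbb E|\Psi|^{-\theta}.$$

*Proof.* We may assume $\Psi\ne0$ almost surely. By (F2), $\Phi=Q(\xi)$, where $\xi=W(h)$ is independent of $Q$, and $Q$ has degree $r-1$ and leading coefficient $r\Psi$. Condition on $Q$, and let $z_1,\dots,z_{r-1}$ be its complex roots. By the arithmetic–geometric mean inequality,
$$|Q(\xi)|^{-\theta}=|r\Psi|^{-\theta}\prod_{j=1}^{r-1}|\xi-z_j|^{-1/(2r)}\le|\Psi|^{-\theta}\cdot\frac1r\Big(1+\sum_{j=1}^{r-1}|\xi-z_j|^{-1/2}\Big).$$
It remains to note that, for every $z\in\mathbb C$,
$$\mathbb E|\xi-z|^{-1/2}\le1+\frac1{\sqrt{2\pi}}\int_{-1}^1|x|^{-1/2}dx<3.\qquad∎$$

**Proof of Theorem 1.** Let $F=G_r(w)$, and let $J_1,\dots,J_N$ be disjoint intervals. Put
$$\Phi_l=\prod_{j\le l}m_j\prod_{j>l}D_jF,\qquad 0\le l\le N.$$
By (4) and the product rule, $D_l^{r-1}\Phi_{l-1}=r!\,\Phi_l$ and $D_l\Phi_l=0$. Applying Lemma 2 $N$ times gives $\mathbb E|\Phi_0|^{-\theta}\le3^N|\Phi_N|^{-\theta}$. Each application involves a single direction, so the $h_j$ need not be orthogonal. By (2) and Cauchy–Schwarz, $|\Phi_0|\le\|DF\|_{L^2(0,T)}^N$. Therefore
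$$\boxed{\ \mathbb E\,\|DG_r(w)\|_{L^2(0,T)}^{-N/(2r)}\le3^N\prod_{j=1}^N\Big|\rho_{J_j}^r\int_{J_j}w\Big|^{-1/(2r)}.\ } \tag{5}$$

Fix $N\ge2rp$ and $w\in\mathcal K$. The function $t\mapsto\int_0^tw$ is continuous and nonconstant, so it takes distinct values at some points $t_0<\dots<t_N$ of $[0,T]$. For $J_j=(t_{j-1},t_j]$, the right side of (5) is finite. With these intervals fixed, it is bounded on a weak neighbourhood of $w$, since each map $v\mapsto\int_{J_j}v$ is weakly continuous. Finitely many such neighbourhoods cover $\mathcal K$. This bounds the negative moment of order $N/(2r)$ uniformly on $\mathcal K$, and hence also the one of order $p$. ∎

## 4. Proof of Theorem 2

Now $w$ is $\mathbb R^n$-valued, $m_J(w)\in\mathbb R^n$, and (4) holds for $X$ componentwise.

### Choice of intervals

**Lemma 3.** *For every $N$ there is $\eta>0$ with the following property. Each $w\in\mathcal V$ admits $nN$ disjoint intervals, arranged in $N$ blocks of $n$, such that the matrix $M_k$ with columns $m_J(w)$, for $J$ in block $k$, has all singular values at least $\eta$ for every $k$.*

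*Proof.* By linear independence, the values of $w$ on any set of full measure span $\mathbb R^n$. So we can choose $n$ Lebesgue points of $w$ whose values form a basis, discard them, and repeat until we have $N$ blocks. Attach to each chosen point $s$ the interval $(s,s+\delta]$. Since $\delta^{-1}\int_s^{s+\delta}w\to w(s)$, for small $\delta$ these intervals are disjoint and every $M_k$ is invertible.

With the intervals fixed, the singular values stay bounded away from zero on a weak neighbourhood of $w$. Take a finite subcover of $\mathcal V$. ∎

### Negative moments

Number the intervals $J_1,\dots,J_{nN}$. Let $A_k$ be the random matrix with columns $D_jX$, for $J_j$ in block $k$, and put $\Phi_0=\prod_k\det A_k$. Define $\Phi_l$ by replacing the column $D_jX$ with $m_j$ for every $j\le l$.

These expressions are linear in each column, and $D_l$ annihilates every column except the one with index $l$. So, exactly as before, $D_l^{r-1}\Phi_{l-1}=r!\,\Phi_l$ and $D_l\Phi_l=0$.

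We also have $|\det A_k|\le(\det\Gamma_X^T)^{1/2}$. To see this, take an $n$-dimensional subspace of $L^2(0,T)$ containing the restricted gradients. In an orthonormal basis of it, let $S$ have these gradients as columns, and let $S'$ have as columns the projections of the $h_j$ in block $k$. Then $A_k=S^\top S'$ by (2), and $\Gamma_X^T=S^\top S$. Hadamard's inequality gives $|\det S'|\le1$, which proves the claim.

Applying Lemma 2 $nN$ times now gives
$$\mathbb E(\det\Gamma_X^T)^{-N/(4r)}\le3^{nN}\prod_{k=1}^N|\det M_k|^{-\theta}\le(3\eta^{-\theta})^{nN}. \tag{6}$$
Since $N$ is arbitrary, all negative moments of $\det\Gamma_X^T$ are bounded on $\mathcal V$.

The remaining moment bounds follow from Cauchy–Schwarz and
$$\Gamma_X\succeq\Gamma_X^T,\qquad\lambda_{\min}(\Gamma_X^T)\ge\frac{\det\Gamma_X^T}{(\operatorname{tr}\Gamma_X)^{n-1}}.$$
Indeed, $\operatorname{tr}\Gamma_X$ is a nonnegative element of $\mathcal P_{2r}$ with mean $r\,r!\sum_i\|K_r[w_i]\|_2^2$. By (1) and (F3), all its moments are bounded on the bounded set $\mathcal V$.

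### Densities

**Lemma 4.** *Let $F=G_r(v)$ for a scalar weight $v$. Let $J_1,\dots,J_N$ be disjoint intervals with $m_j=m_{J_j}(v)\ne0$. For every $V\in\mathcal P_d$,*
$$|\mathbb E[Ve^{\mathrm iF}]|\le C_{r,N,d}\,\mathbb E|V|\prod_{j=1}^N|m_j|^{-1/r}.$$

*Proof.* By (3), the vectors $h_1,\dots,h_N$ are linearly independent. Identify their span isometrically with $\mathbb R^N$. Let $\gamma$ be the standard Gaussian density there, and let $\partial_j$ denote differentiation in the direction $h_j$. Write $F=Q(\xi)$ and $V=R(\xi)$ as in (F2), and condition on $(Q,R)$.

In the coordinates $y=\sum x_jh_j$, we have $\partial_j=\partial/\partial x_j$. So (4) says that $Q=\sum_jP_j(x_j)$, where $P_j$ is a real polynomial of degree $r$ with leading coefficient $m_j$. Hence
$$e^{\mathrm iQ}=\partial_1\cdots\partial_N\prod_{j=1}^N\int_0^{x_j}e^{\mathrm iP_j(u)}\,du.$$
Integrating by parts once in each direction and using (F4), we get
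$$\Big|\int e^{\mathrm iQ}R\gamma\,dy\Big|\le C_r^N\,\|\partial_1\cdots\partial_N(R\gamma)\|_{L^1}\prod_{j=1}^N|m_j|^{-1/r}. \tag{7}$$
As the $h_j$ are unit vectors, the norm in (7) is at most $\|\nabla^N(R\gamma)\|_{L^1}$. This is at most $C_{N,d}\|R\gamma\|_{L^1}$, because $R$ lies in a fixed finite-dimensional space. Finally, $\mathbb E\|R\gamma\|_{L^1}=\mathbb E|V|$. ∎

Let $\chi(t)=\mathbb Ee^{\mathrm it\cdot X}$ and $t\ne0$. Since $|M_k^\top t|\ge\eta|t|$, each block of Lemma 3 contains an interval $J$ with $|m_J(t\cdot w)|\ge\eta|t|/\sqrt n$. Apply Lemma 4 to these $N$ intervals, with $v=t\cdot w$ and $V=X^\mu$ for a multi-index $\mu$. We obtain
$$|\partial^\mu\chi(t)|\le C_{r,N,n,\mu}\,\mathbb E|X^\mu|\,(\eta|t|)^{-N/r}. \tag{8}$$
Also $|\partial^\mu\chi|\le\mathbb E|X^\mu|$, which is bounded on $\mathcal V$ by (1) and (F3). Since $N$ is arbitrary, the functions $\chi$ form a bounded subset of $\mathcal S(\mathbb R^n)$. Fourier inversion is continuous on $\mathcal S(\mathbb R^n)$, so Theorem 2 follows. ∎

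## 5. Two complements

### The compactness hypothesis is optimal

Let $\mathcal V$ be any bounded subset of $L^2(0,T)^n$, and let $p>0$. Then *$\sup_{\mathcal V}\mathbb E\lambda_{\min}(\Gamma_X^T)^{-p}$ is finite if and only if the weak closure of $\mathcal V$ contains no linearly dependent tuple.*

Sufficiency is Theorem 2, applied to the weak closure. For necessity, suppose the weak closure contains a dependent tuple. Then there are $w^{(j)}\in\mathcal V$ and a unit vector $u$ such that $v_j=u\cdot w^{(j)}\to0$ weakly.

The operator with kernel $|s-t|^{-r\alpha}$ is compact on $L^2(0,T)$: by Schur's test, it is the norm limit of the operators with bounded truncated kernels. So (1) gives
$$\mathbb E\lambda_{\min}(\Gamma^T_{X^{(j)}})\le\mathbb E\|DG_r(v_j)\|_2^2=r\,r!\,\|K_r[v_j]\|_2^2\to0.$$
By Jensen's inequality, the negative moments tend to infinity.

### Proof of Theorem 3

Take $r=q$, $T=b_n$ and $w_i=c_{H,q}(b_i-a_i)^{-H}\mathbf 1_{(a_i,b_i]}$, so that $X=Y$. Cut each $(a_i,b_i]$ into $N$ equal pieces, and let block $k$ consist of the $k$th pieces. Since $1-q\alpha/2=H$, we have
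$$M_k=\eta\,\mathrm{Id},\qquad \eta=c_{H,q}\kappa^qN^{-H},$$
whatever the grid. Moreover $\mathbb EY_i^2=1$. So (6), (8) and (F3) prove the first two assertions.

For the exponential bound, fix $t\neq0$ and choose $i$ with $|t_i|\ge|t|/\sqrt n$. We use (7) with $F=t\cdot Y$, $R=1$, and the $N$ consecutive pieces of $(a_i,b_i]$. Here $m_j=\eta t_i$ for all $j$.

The vectors $g_J$ are additive over adjacent intervals, and $\|g_J\|_2^2=c_\alpha^2|J|^\alpha$. By polarization and concavity, for $k=|j-l|\ge1$,
$$\langle h_j,h_l\rangle=\tfrac12\big((k+1)^\alpha-2k^\alpha+(k-1)^\alpha\big)\le0.$$
The sum of the absolute values over $k\ge1$ telescopes to $1/2$. Hence $\sum_l|\langle h_j,h_l\rangle|\le2$ for every $j$.

Next, differentiate the identity
$$\int\frac{\gamma(y+u)\gamma(y+v)}{\gamma(y)}\,dy=e^{u\cdot v}$$
along $h_1,\dots,h_N$ in both $u$ and $v$, at $u=v=0$. Together with Cauchy–Schwarz, this gives
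$$\|\partial_1\cdots\partial_N\gamma\|_{L^1}^2\le\int\frac{(\partial_1\cdots\partial_N\gamma)^2}{\gamma}=\sum_{\sigma\in S_N}\prod_{j}\langle h_j,h_{\sigma(j)}\rangle\le\prod_j\sum_l|\langle h_j,h_l\rangle|\le2^N.$$
So (7) yields a constant $A=A(q,H,n)$ such that
$$|\mathbb Ee^{\mathrm it\cdot Y}|\le\big(AN^H/|t|\big)^{N/q}\qquad\text{for all }N\ge1.$$
For $|t|\ge eA$, choose $N=\lfloor(|t|/(eA))^{1/H}\rfloor$. The right side is then at most $e^{-N/q}$, which gives the stated bound. Smaller $|t|$ are absorbed into $C$. Since $1/H>1$, the Fourier inversion integral converges locally uniformly on $\mathbb C^n$ and defines an entire function. ∎

## References

1. V. I. Bogachev, *Functionals of random processes and infinite-dimensional oscillatory integrals connected with them*, Russian Acad. Sci. Izv. Math. **40** (1993), 235–266.
2. Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina, *Local Properties of Distributions of Stochastic Functionals*, American Mathematical Society, 1998.
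3. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
4. L. Loosveldt, Y. Nachit, I. Nourdin and C. A. Tudor, preprint on absolute continuity of the finite-dimensional distributions of Hermite processes; cited as described in [7, 8].
5. L. Loosveldt, Y. Nachit, I. Nourdin and C. A. Tudor, preprint on Malliavin smoothness of the Rosenblatt process; cited as described in [7, 8].
6. B. B. Mandelbrot and J. W. Van Ness, *Fractional Brownian motions, fractional noises and applications*, SIAM Review **10** (1968), 422–437.
7. E. Moldavskaya, *Malliavin smoothness and density estimates for the third-order Hermite process*, arXiv:2609.07957 (2026).
8. E. Moldavskaya, *Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals*, arXiv:2609.13320 (2026).
9. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
10. E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
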